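\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf Ratio vectors and the spin model for a\\ distance-regular graph of $q$-Racah type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a formally self-dual distance-regular graph $\Gamma$ of $q$-Racah type. Nomura and Terwilliger proved that $\Gamma$ affords a spin model $W$, provided that every subconstituent algebra of $\Gamma$ has a central element of a specified form. We give a short, self-contained proof. We show that the entrywise ratio of columns $y$ and $x$ of $W$ lies in the $i$th eigenspace of $\Gamma$, where $i$ is the distance between $x$ and $y$. This one fact gives the type II condition, the type III condition, and the statement that $\Gamma$ affords $W$.
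\end{abstract}

\section{Introduction}

Spin models originate in the work of Jones on link invariants \cite{Jones}. They are the symmetric complex matrices that obey two systems of equations, known as type II and type III. Jaeger \cite{Jaeger} connected them with algebraic graph theory, and found an example in the Bose-Mesner algebra of the Higman-Sims graph. Nomura \cite{Nomura} attached to each spin model $W$ an algebra $N(W)$ that contains it. A distance-regular graph $\Gamma$ with Bose-Mesner algebra $M$ is said to afford $W$ if $W\in M\subseteq N(W)$.
\medskip

\noindent Much is known about the graphs that afford a spin model. They are formally self-dual by a theorem of Curtin and Nomura \cite{CN}, and the irreducible modules for their subconstituent algebras were studied by Caughman and Wolff \cite{CW}. In the other direction, Nomura and Terwilliger gave two sufficient conditions for a formally self-dual graph of $q$-Racah type to afford a spin model. The condition in \cite{NT1} concerns the irreducible modules. The condition in \cite{NT} is one matrix equation for each vertex $x$, whose common value is a central element $Z(x)$ of the subconstituent algebra; see \eqref{eq:Z} below. Under the latter condition, \cite[Theorem~14.3, Lemma~14.4]{NT} state that
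\[
W=f\sum_{i=0}^D\tau_iE_i,\qquad\qquad \tau_i=(-1)^ia^{-i}q^{i(D-i)}
\]
is a spin model exactly when $f^2=|X|^{1/2}\sum_{i=0}^D\tau_i^{-1}k_i$, and that $\Gamma$ then affords $W$. The notation is explained in Sections 4 and 5.
\medskip

\noindent The proof in \cite{NT} is the only one that we know of. It uses $Z(x)$ to define a matrix $\mathsf C$, and builds an automorphism of the subconstituent algebra that cyclically permutes $\mathsf C$ and two generators $\sA,\sB$. This automorphism leads to a braid relation, a product formula for $|X|$, and expansions of both $W$ and $W^{-1}$ in the distance matrices. The product formula and the expansions give type II, and the braid relation gives type III. The inclusion $M\subseteq N(W)$ is obtained by citing \cite[Theorem~13.9]{NT1}.
\medskip

\noindent Our purpose is to give a shorter proof, in two steps. First, the hypothesis at $x$ is rewritten as $\sA\Delta W=\Delta W\sB$, where $\Delta$ is a diagonal matrix. Second, this equation is read one column at a time. It says that every column of $\Delta W$ is an eigenvector of $\Gamma$. Column $x$ belongs to the trivial eigenspace, so it is constant, and this determines the entries of $W$. The remaining columns are then seen to be ratios of columns of $W$, up to a scalar, and each assertion of the theorem can be read off. The matrix $\mathsf C$, the automorphism, the braid relation, the product formula, the expansion of $W^{-1}$, and \cite[Theorem~13.9]{NT1} are not needed. We quote only the textbook description of $M$.
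\medskip

\noindent We comment on the sources of our argument. The first step condenses the calculation in \cite[Section~9]{NT}, which in turn adapts \cite{pseudo}. The resulting equation appears in the proof of \cite[Proposition~11.2]{NT}, and it is the relation that defines Curtin's Boltzmann pairs \cite{Curtin}. The use of column ratios as eigenvectors is due to Nomura \cite{Nomura} and is developed in \cite{CG, CGM, JMN}. A passage from an intertwining relation to $M\subseteq N(W)$ occurs in \cite[Theorem~13.9]{NT1}. Our contribution is to notice that the eigenvectors are available at the outset, before the entries of $W$ are known, and that they carry the whole proof.
\medskip

\noindent Here is the plan of the paper. Sections 2--4 supply notation and background. Section 5 states the hypotheses and carries out the first step. Section 6 carries out the second step and ends with the main result, Theorem \ref{thm:main}. Section 7 records some consequences and a converse, and Section 8 poses a problem.

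\section{Preliminaries}

Let $X$ be a nonempty finite set, and let $|X|^{1/2}$ be the positive square root of its size. We write ${\rm Mat}_X(\mathbb C)$ for the algebra of complex matrices indexed by $X$, and $V=\mathbb C^X$ for the space of column vectors. For $y\in X$, the vector $\hat y\in V$ has $y$-entry $1$ and all other entries $0$. Thus $S\hat y$ is column $y$ of a matrix $S$. The symbols $I$, $J$, $\one$ stand for the identity matrix, the all-ones matrix, and the all-ones vector. The transpose of $S$ is $S^t$, and $\circ$ is the entrywise product.

\section{Spin models and ratio vectors}

In this section we define spin models and put the definition in vector form. Let $W\in{\rm Mat}_X(\mathbb C)$ be symmetric with no zero entry, and let $W^{(-)}$ be its entrywise inverse.

\begin{definition}\label{def:spin} (See \cite[Definition~2.1]{Jones}.) The matrix $W$ is {\it type II} if $WW^{(-)}$ is a scalar multiple of $I$. It is {\it type III} if
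\begin{equation}\label{eq:star}
\sum_{e\in X}\frac{W_{e,y}W_{e,z}}{W_{e,x}}=|X|^{1/2}\frac{W_{y,z}}{W_{x,y}W_{z,x}}\qquad\qquad(x,y,z\in X).
\end{equation}
It is a {\it spin model} if it is both type II and type III.
\end{definition}

\begin{definition} (See \cite{JMN, Nomura}.) For $x,y\in X$, the {\it ratio vector} $u_{x,y}\in V$ has $z$-entry $W_{z,y}/W_{z,x}$ for $z\in X$. The {\it Nomura algebra} $N(W)$ consists of the matrices that have every ratio vector as an eigenvector.
\end{definition}

\noindent The $(y,x)$-entry of $WW^{(-)}$ is the sum of the entries of $u_{x,y}$, and this sum is $|X|$ when $x=y$. Hence $W$ is type II if and only if
\begin{equation}\label{eq:II}
Ju_{x,y}=0\qquad\qquad(x,y\in X,\ x\neq y).
\end{equation}
Taking $z$-entries and comparing with \eqref{eq:star}, we see that $W$ is type III if and only if
\begin{equation}\label{eq:III}
Wu_{x,y}=\frac{|X|^{1/2}}{W_{x,y}}\,u_{x,y}\qquad\qquad(x,y\in X).
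\end{equation}

\section{Formally self-dual distance-regular graphs}

In this section we collect what we need about distance-regular graphs. The facts in the next paragraph are standard; see \cite[Chapters~2,~4]{BCN}.
\medskip

\noindent From now on, $\Gamma$ is a distance-regular graph with vertex set $X$, distance function $\partial$, diameter $D\geq3$, intersection numbers $p^h_{i,j}$, and valencies $k_i$. For $0\le i\le D$ the distance matrix $A_i$ has $(y,z)$-entry $1$ if $\partial(y,z)=i$ and $0$ otherwise. We have $A_i\one=k_i\one$ and $A_iA_j=\sum_hp^h_{i,j}A_h$. The $A_i$ form a basis for the Bose-Mesner algebra $M$, so every matrix in $M$ is symmetric and has constant diagonal. The primitive idempotents $\{E_i\}_{i=0}^D$ form another basis for $M$. They are real, and
\[
E_0=|X|^{-1}J,\qquad E_iE_j=\delta_{i,j}E_i,\qquad \sum_{i=0}^DE_i=I.
\]
The eigenmatrices $P,Q$ are defined by
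\[
A_j=\sum_{i=0}^DP_{i,j}E_i,\qquad E_j=|X|^{-1}\sum_{i=0}^DQ_{i,j}A_i\qquad(0\le j\le D).
\]
The eigenvalues $\theta_i=P_{i,1}$ of the adjacency matrix $A=A_1$ are distinct, and $E_iV$ is the eigenspace of $A$ for $\theta_i$. The ordering $\{E_i\}_{i=0}^D$ is {\it formally self-dual} if $P=Q$.
\medskip

\noindent Given $x\in X$, define diagonal matrices $E_i^*=E_i^*(x)$ $(0\le i\le D)$ and $A^*=A^*(x)$ by
\[
(E_i^*)_{y,y}=(A_i)_{x,y},\qquad (A^*)_{y,y}=|X|(E_1)_{x,y}\qquad(y\in X).
\]
The $E_i^*$ are mutually orthogonal idempotents with sum $I$, and $A^*=\sum_iQ_{i,1}E_i^*$. Together with $M$, they generate the {\it subconstituent algebra} at $x$ \cite{tSub}.
\medskip

\noindent The next lemma is well known. We prove it in order to keep the paper self-contained.

\begin{lemma}\label{lem:tri} {\rm (See \cite[Lemma~3.2]{tSub}.)} Suppose that $P=Q$. For $x\in X$ and $0\le i,j\le D$ with $|i-j|>1$, we have $E_i^*AE_j^*=0$ and $E_iA^*E_j=0$.
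\end{lemma}

\begin{proof}
The triangle inequality gives $E_i^*AE_j^*=0$, and also $p^1_{i,j}=0$. Taking eigenvalues in $A_iA_j=\sum_hp^h_{i,j}A_h$ gives $P_{r,i}P_{r,j}=\sum_hp^h_{i,j}P_{r,h}$ for $0\le r\le D$. Since $P=Q$, this says that $|X|\,E_i\circ E_j=\sum_hp^h_{i,j}E_h$. Hence $(E_i\circ E_j)E_1=0$. The diagonal of $A^*$ is the vector $v=|X|E_1\hat x$, so the real matrix $S=E_iA^*E_j$ satisfies
\[
{\rm tr}(SS^t)={\rm tr}(E_iA^*E_jA^*)=v^t(E_i\circ E_j)v=0.
\]
Therefore $S=0$.
\end{proof}

\section{The intertwiner $\Delta W$}

In this section we state the two hypotheses of the main theorem, and turn the second one into an intertwining relation. The first hypothesis stays in force for the remainder of the paper.

\begin{assumption}\label{as:q} (See \cite[Assumption~7.1]{NT}.) The ordering $\{E_i\}_{i=0}^D$ is formally self-dual and has $q$-Racah type. Thus $P=Q$, and there are $q,a,\alpha,\varepsilon\in\mathbb C$ with $qa\alpha\ne0$ and $q^4\neq1$ such that
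\[
\theta_i=\alpha\vartheta_i+\varepsilon,\qquad \vartheta_i=aq^{2i-D}+a^{-1}q^{D-2i}\qquad(0\le i\le D).
\]
\end{assumption}

\noindent For $x\in X$ we normalize $A$ and $A^*=A^*(x)$ by setting
\[
\sA=\frac{A-\varepsilon I}{\alpha}=\sum_{i=0}^D\vartheta_iE_i,\qquad\quad
\sB=\frac{A^*-\varepsilon I}{\alpha}=\sum_{i=0}^D\vartheta_iE_i^*.
\]

\begin{assumption}\label{as:Z} (See \cite[Assumption~14.1]{NT}.) For every $x\in X$,
\begin{equation}\label{eq:Z}
\sum_{i=0}^D\Bigl(1+\frac{\vartheta_i}{q+q^{-1}}\Bigr)E_i^*\sA E_i^*
=\sum_{i=0}^D\Bigl(1+\frac{\vartheta_i}{q+q^{-1}}\Bigr)E_i\sB E_i.
\end{equation}
\end{assumption}

\begin{definition}\label{def:W} (See \cite[Section~10]{NT}.) Fix a nonzero $f\in\mathbb C$, and put $\tau_i=(-1)^ia^{-i}q^{i(D-i)}$ for $0\le i\le D$. For $x\in X$ define
\[
W=f\sum_{i=0}^D\tau_iE_i,\qquad\qquad \Delta=\Delta(x)=\sum_{i=0}^D\tau_iE_i^*.
\]
\end{definition}

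\noindent Both matrices are invertible, since the $\tau_i$ are nonzero. The matrix $\Delta$ is diagonal with $(z,z)$-entry $\tau_{\partial(x,z)}$. The matrix $W$ lies in $M$ and does not depend on $x$; we write $w$ for its common diagonal entry. Since $\tau_0=1$ we have $W\one=f\one$.

\begin{lemma}\label{lem:scalar} For $0\le i,j\le D$ with $|i-j|\le1$,
\begin{equation}\label{eq:scalar}
\frac{\tau_j}{\tau_i}+\frac{q\vartheta_i-q^{-1}\vartheta_j}{q^2-q^{-2}}
=\delta_{i,j}\Bigl(1+\frac{\vartheta_i}{q+q^{-1}}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $j=i$ use $q^2-q^{-2}=(q-q^{-1})(q+q^{-1})$. For $j=i+1$ the two terms on the left are $-a^{-1}q^{D-2i-1}$ and $a^{-1}q^{D-2i-1}$. For $j=i-1$ they are $-aq^{2i-D-1}$ and $aq^{2i-D-1}$.
\end{proof}

\begin{proposition}\label{prop:int} For each $x\in X$, equation \eqref{eq:Z} is equivalent to
\begin{equation}\label{eq:int}
\sA\,\Delta W=\Delta W\,\sB.
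\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:tri}, the matrices $E_i^*\sA E_j^*$ and $E_j\sB E_i$ vanish for $|i-j|>1$. So after \eqref{eq:scalar} is multiplied by either of them, it holds for all $0\le i,j\le D$. Summing over $i,j$ gives, respectively,
\begin{align*}
\Delta^{-1}\sA\Delta+\frac{q\sB\sA-q^{-1}\sA\sB}{q^2-q^{-2}}
&=\sum_{i=0}^D\Bigl(1+\frac{\vartheta_i}{q+q^{-1}}\Bigr)E_i^*\sA E_i^*,\\
W\sB W^{-1}+\frac{q\sB\sA-q^{-1}\sA\sB}{q^2-q^{-2}}
&=\sum_{i=0}^D\Bigl(1+\frac{\vartheta_i}{q+q^{-1}}\Bigr)E_i\sB E_i.
\end{align*}
Thus \eqref{eq:Z} holds if and only if $\Delta^{-1}\sA\Delta=W\sB W^{-1}$, which is \eqref{eq:int}.
\end{proof}

\section{The spin model $W$}

In this section we examine the columns of \eqref{eq:int} and prove the main theorem. Abbreviate
\[
\kappa=\sum_{i=0}^D\tau_i^{-1}k_i.
\]

\begin{proposition}\label{prop:ratio} Under Assumptions \ref{as:q} and \ref{as:Z} we have $f=w\kappa$, so $w$ and $\kappa$ are nonzero. Moreover, for all $x,y\in X$,
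\begin{equation}\label{eq:key}
W_{x,y}=\frac{w}{\tau_{\partial(x,y)}}\neq0,\qquad\qquad u_{x,y}\in E_{\partial(x,y)}V.
\end{equation}
\end{proposition}

\begin{proof}
Fix $x\in X$. Equation \eqref{eq:int} holds by Proposition \ref{prop:int}. Apply it to $\hat y$, and use $\sB\hat y=\vartheta_{\partial(x,y)}\hat y$. Since $E_iV$ is the eigenspace of $\sA$ for $\vartheta_i$, we get
\begin{equation}\label{eq:col}
\Delta W\hat y\in E_{\partial(x,y)}V\qquad\qquad(y\in X).
\end{equation}
In particular $\Delta W\hat x$ lies in $E_0V=\mathbb C\one$. Its $z$-entry therefore equals its $x$-entry:
\begin{equation}\label{eq:entry}
\tau_{\partial(x,z)}W_{z,x}=w\qquad\qquad(z\in X).
\end{equation}
As $x$ is arbitrary, $W=w\sum_i\tau_i^{-1}A_i$. Applying this to $\one$ gives $f=w\kappa$. So $w\ne0$, and the first part of \eqref{eq:key} holds. By \eqref{eq:entry}, the $z$-entry of $\Delta W\hat y$ is
\[
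\tau_{\partial(x,z)}W_{z,y}=w\,\frac{W_{z,y}}{W_{z,x}}.
\]
Hence $\Delta W\hat y=w\,u_{x,y}$, and \eqref{eq:col} becomes the second part of \eqref{eq:key}.
\end{proof}

\begin{theorem}\label{thm:main} {\rm (Nomura and Terwilliger \cite[Theorem~14.3, Lemma~14.4]{NT}.)} Suppose that Assumptions \ref{as:q} and \ref{as:Z} hold, and let $W$ be as in Definition \ref{def:W}. Then $W$ is type II, and these two statements are equivalent:
\begin{enumerate}
\item[\rm (i)] $W$ is a spin model;
\item[\rm (ii)] $f^2=|X|^{1/2}\sum_{i=0}^D\tau_i^{-1}k_i$.
\end{enumerate}
The sum in {\rm (ii)} is nonzero, so $f$ can be chosen to satisfy {\rm (ii)}. For such a choice, $\Gamma$ affords $W$.
\end{theorem}

\begin{proof}
The matrix $W$ is symmetric. By Proposition \ref{prop:ratio} it has no zero entry, and $\kappa\neq0$. Let $x,y\in X$ and $i=\partial(x,y)$, so that $u_{x,y}\in E_iV$.

If $x\neq y$ then $i\ne0$, so $Ju_{x,y}=|X|E_0u_{x,y}=0$. Thus $W$ is type II by \eqref{eq:II}.

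Next, $W$ acts on $E_iV$ as the scalar $f\tau_i$, so by \eqref{eq:key},
\[
Wu_{x,y}=f\tau_i\,u_{x,y}=\frac{fw}{W_{x,y}}\,u_{x,y}.
\]
Comparing with \eqref{eq:III}, we find that $W$ is type III if and only if $fw=|X|^{1/2}$. Since $w=f/\kappa$, this is condition (ii).

Finally, every matrix in $M$ acts on $E_iV$ as a scalar, and so has $u_{x,y}$ as an eigenvector. Therefore $W\in M\subseteq N(W)$.
\end{proof}

\section{Some consequences and a converse}

The proof of Theorem \ref{thm:main} is complete, and does not rely on this section. We first show that three intermediate results of \cite{NT} come out as by-products.

\begin{corollary} {\rm (See \cite[Sections~12,~13]{NT}.)} Suppose that Assumptions \ref{as:q} and \ref{as:Z} hold. Then
\[
|X|=\kappa\sum_{i=0}^D\tau_ik_i,\qquad\qquad W^{-1}=\frac{\sum_{i=0}^D\tau_iA_i}{f\sum_{i=0}^D\tau_ik_i}.
\]
Moreover, for $x\in X$ the matrix $W^*=f\Delta(x)$ satisfies $WW^*W=W^*WW^*$.
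\end{corollary}

\begin{proof}
Since $W$ is type II, we have $|X|W^{-1}=W^{(-)}=w^{-1}\sum_i\tau_iA_i$. Applying this to $\one$ and using $f=w\kappa$ gives the first formula, and substituting back gives the second. By \eqref{eq:col}, $W$ acts on column $y$ of $W^*W$ as the scalar $f\tau_{\partial(x,y)}=W^*_{y,y}$. Hence $W(W^*W)=(W^*W)W^*$.
\end{proof}

\noindent Next we show that the property of the ratio vectors in \eqref{eq:key} characterizes Assumption \ref{as:Z}.

\begin{proposition} Suppose that Assumption \ref{as:q} holds, and let $W$ be as in Definition \ref{def:W}. If $W$ has no zero entry and $u_{x,y}\in E_{\partial(x,y)}V$ for all $x,y\in X$, then Assumption \ref{as:Z} holds.
\end{proposition}

\begin{proof}
We have $Wu_{x,y}=f\tau_{\partial(x,y)}u_{x,y}$. The $x$-entry is $\sum_zW_{z,y}=f$ on the left, and $f\tau_{\partial(x,y)}W_{x,y}/w$ on the right. This gives \eqref{eq:entry}, so $\Delta W\hat y=w\,u_{x,y}\in E_{\partial(x,y)}V$. Consequently the two sides of \eqref{eq:int} agree on every $\hat y$, and Proposition \ref{prop:int} gives \eqref{eq:Z}.
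\end{proof}

\section{A direction for future research}

Since $W\in M$, one column of $W$ determines the rest. So the formula for the entries of $W$ requires \eqref{eq:Z} at just one vertex, while our proof of the type III condition uses every vertex. We do not know the answer to the following question.

\begin{problem} Suppose that Assumption \ref{as:q} holds, and that \eqref{eq:Z} holds for one vertex $x$. Must \eqref{eq:Z} hold for every vertex?
\end{problem}

\end{document}
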